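\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{quoted}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\lb}{\bar{\mathfrak{l}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Wh}{\mathbf{W}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cl}{\mathrm{Cl}_M^-}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tphi}{\tilde{\varphi}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
\title{Anticyclotomic $p$-adic Rankin--Selberg $L$-function from classical modular forms}
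\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an imaginary quadratic field in which $p$ splits, and $f$ a Hecke
eigen-cusp form of any weight, level and nebentypus. Brako\v cevi\'c attached to
these data an integral anticyclotomic measure interpolating square roots of the
central values $L(\frac12,\hat\pi_{\mathbf f}\otimes\chi)$. We construct it using
only classical modular forms and their Maass--Shimura derivatives. Three short
lemmas on $\Delta$, $E_2$ and $\wp$ take the place of $p$-adic modular forms,
Katz's comparison of differential operators and Serre--Tate theory. We also
compute the interpolation constant, which corrects the printed one.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M\subset\C$ is an imaginary quadratic field with discriminant $D<0$
and ring of integers $R$, and $p$ is a prime such that
\[ \tag{ord} pR=\p\pb\quad\text{with }\p\ne\pb. \]
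We view $\bar\Q$ inside both $\C$ and $\C_p$, with $\p$ the prime induced by
$\C_p$. Let $f$ be a Hecke eigen-cusp form of weight $k\ge1$ and nebentypus
$\psi$, belonging to a newform of level $N_0$. Write $\pi_{\mathbf f}$ for its
unitary automorphic representation and $\hat\pi_{\mathbf f}$ for the base change
to $M$. Let $c=N_{ns}$ be the part of $N_0$ supported at primes that do not split
in $M$. Put $R_n=\Z+nR$ and $\Cl(cp^\infty)=\varprojlim_n\mathrm{Pic}(R_{cp^n})$.
Fix a Hecke character $\lambda$ of $M$ of infinity type $(k,0)$ with
$\lambda|_{\A^\times}=\psi^{-1}|\cdot|_\A^k$. Let $W\subset\C_p$ be the valuation
ring of a finite extension of $W(\bar{\mathbb F}_p)[1/p]$ containing the
coefficients of $f$ and the values of $\lambda$ on finite ideles, and put
$\mathcal W=W\cap\bar\Q$.

The Main Theorem of \cite{Br} provides a $W$-valued measure on $\Cl(cp^\infty)$
whose Mazur--Mellin transform satisfies
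\[
\left(\frac{\mathscr L(f,\widehat\varphi)}{\Omega_p^{k+2m}}\right)^2
=C(\lambda,\varphi,m)\,
\frac{L(\frac12,\hat\pi_{\mathbf f}\otimes(\lambda\varphi)^-)}{\Omega_\infty^{2(k+2m)}}
\]
for anticyclotomic $\varphi$ of infinity type $(m,-m)$, $m\ge0$, and conductor
$cp^s$. Here $\chi^-(a)=\chi(\bar a)/|\chi(a)|$, the constant is explicit, and
$\Omega_p,\Omega_\infty$ are the CM periods. Our goal is a simpler proof for the
same forms and characters. The theorem is stated in Section~\ref{sec:main}, once
the notation is in place.

The idea is as follows. For a nearly holomorphic form $F$ of weight $\kappa$ and an
ordinary CM point $x$, put $\ev_x(F)=(\Omega_p/\Omega_\infty)^\kappa F(x)$. We show
that congruences between $q$-expansions imply congruences between these values.
For holomorphic forms of one weight, this comes from the integrality of $j(x)$
after multiplication by a power of $\Delta(z)/\Delta(p^nz)$. The form
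$E_2(z)-p^nE_2(p^nz)$ extends it to nearly holomorphic forms. A sum of division
values of $\wp$ then allows the weight to change. The measure of a compact open set
$U\subset\Z_p$ is simply $\ev_x(\sum_{n\in U}a(n,f)q^n)$, and its moments can be
read off from $q$-expansions.

This occupies Sections~\ref{sec:cm}--\ref{sec:measure} and replaces the entire
argument of \cite{Br}. Apart from classical facts on $\Delta$, $E_2$ and $\wp$, it
quotes only the good reduction of CM curves, which is needed to define the periods,
and the $q$-expansion principle for classical forms. The passage from toric periods
to $L$-values is made in \cite{Br} by quoting an explicit formula of Hida
\cite{Hi}. The constant printed in \cite{Br} cannot be correct as it stands
(Remark~\ref{rem:constant}), so in Section~\ref{sec:wald} we compute it from
Waldspurger's formula \cite{Wa}. The restrictions in \cite{Br} that $s=0$ or
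$s\ge\mathrm{ord}_p(N_0)$, and that $a(l,f)\neq0$ at split $l\mid N_0$, turn out to
be unnecessary.

Earlier constructions rest on Katz's theory of $p$-adic modular forms and on his
comparison, through the unit root splitting, of the $p$-adic and Maass--Shimura
operators \cite{Ka76,Ka78}. This is so for Bertolini, Darmon and Prasanna
\cite{BDP}. Mori \cite{Mo}, Brako\v cevi\'c, and Castella and Hsieh \cite{CH} use
Serre--Tate expansions in addition, while Liu, Zhang and Zhang \cite{LZZ} use a
formal group action on the Igusa tower. Closest to this paper, and the simplest
construction known to us, is that of Hsieh \cite{Hs}. For odd $p$ and squarefree
$N_{ns}$, he interpolates $q$-expansions and evaluates the resulting $p$-adic
modular forms at CM points. Section~\ref{sec:wald} follows his method, with a
separate computation at the primes dividing $N_{ns}$. Formulas for the absolute
value of the period are in \cite{CST}.

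The congruence we prove (Proposition~\ref{prop:cong}) is itself a known consequence
of Katz's theory. Our contribution is the direct proof, whose devices have
precedents. The integrality argument for quotients of $\Delta$ is that of Hasse and
Deuring (see \cite[Ch.~12]{La}). Multiplying by a high power of a form that is small
at the unwanted cusps, and approximating $E_2$ by forms of $p$-power level, are
found in Serre \cite{Se}. Zhao \cite{Zh} also combines the stabilized $E_2$ with the
periodicity of CM isogenies. Twisting $q$-expansions by functions on $\Z_p$ is
Gouv\^ea's twisting measure \cite[III.6]{Go}; see also \cite{Ho}.

\tableofcontents

\section{CM points and their periods}\label{sec:cm}

Write $R=\Z z_1+\Z$ with $z_1$ in the upper half plane $\mathfrak H$, and
$\sqrt D=z_1-\bar z_1$. Let $\widehat M=M\otimes\A^{(\infty)}$ be the ring of finite
adeles and $|\cdot|_M$ the idele norm. For each split prime $l=\mathfrak l\lb$ we
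embed $M$ in $\Q_l=M_{\mathfrak l}$ and denote the idempotents of $M_l$ by
$e_{\mathfrak l},e_{\lb}$. Thus $\alpha\in M$ equals
$\bar\alpha e_{\lb}+\alpha e_{\mathfrak l}$ in $M_l$. For $y\in\Q_p^\times$, the
ideles $y_\p$ and $y_{\pb}$ are $y$ at the indicated place and $1$ elsewhere. Let
$\e=\prod\e_l$ be the character of $\A/\Q$ with $\e_\infty(y)=\exp(2\pi iy)$.

A \emph{CM point} is a basis $x=(x_1,x_2)$ of $\widehat M$ over $\A^{(\infty)}$,
regarded as a column when matrices act on it. Its lattice is
$\Lambda_x=M\cap(\widehat\Z x_1+\widehat\Z x_2)$. We write
$\Nm(x)=[R:\Lambda_x]\in\Q_{>0}$ for the generalized index, so that
$\Nm(a^{-1}x)=|a|_M\Nm(x)$ for $a\in\widehat M^\times$. A $\Z$-basis
$(\omega_1,\omega_2)$ of $\Lambda_x$ \emph{represents $x$ at level $N$} if
$\omega_1/\omega_2\in\mathfrak H$ and $\omega_2\equiv x_2\bmod N\widehat\Lambda_x$.
Such a basis exists and is unique up to $\Gamma_1(N)$. So a function $F$ on
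$\mathfrak H$ of weight $\kappa$ for some $\Gamma_1(N)$ has a well defined value
\[ F(x)=\omega_2^{-\kappa}F(\omega_1/\omega_2), \]
which depends only on $\Lambda_x$ and $x_2\bmod N\widehat\Lambda_x$.

Call $x$ \emph{ordinary} if its component at $p$ is $(e_{\pb},e_\p)$. The periods
$\Omega_\infty\in\C^\times$ and $\Omega_p\in W^\times$ have the following properties
for every ordinary $x$.
\begin{itemize}
\item[(CM1)] $\C/\Lambda_x$ has a Weierstrass model $E$ over $\mathcal W$ with unit
discriminant and invariant differential $\omega_E=2\pi i\,\Omega_\infty\,du$, where
$u$ is the coordinate on $\C$. In particular $j(x)\in\mathcal W$ and
$\Delta(x)/\Omega_\infty^{12}\in\mathcal W^\times$.
\item[(CM2)] There is an isomorphism of formal groups
$\iota:\widehat{\mathbb G}_m\to\widehat E$ over $W$ with
$\iota^*\omega_E=\Omega_p\,dt/t$ and
$\iota(e^{2\pi i/p^n})=e_\p/p^n\in M_p/R_p=E[p^\infty]$ for all $n$.
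\end{itemize}
For $\Lambda_x=R$ this is the definition of the periods (\cite[\S5.1]{Ka78}). It
passes to any ordinary $x$ along the prime-to-$p$ isogenies from
$\C/(R\cap\Lambda_x)$.

Let $x$ be ordinary. Since ray class groups are finite, for every sufficiently
divisible $n$ the ideal $\pb^n$ has a generator $\varpi_n$ with
$\varpi_n\Lambda_{x,l}=\Lambda_{x,l}$ for all $l\ne p$. We call such $n\ge1$
\emph{admissible}. If $(\omega_1,\omega_2)$ represents $x$ at level $p^n$, then
\begin{equation}\label{eq:periodic}
\Z p^n\omega_1+\Z\omega_2=\varpi_n\Lambda_x,\qquad |\varpi_n|_p=1 .
\end{equation}
Indeed, both lattices equal $p^nR_p+\Z_pe_\p$ at $p$, and $\Lambda_{x,l}$ at
$l\neq p$.

\section{Modular forms and differential operators at CM points}\label{sec:forms}

Let $\mathcal M_\kappa$ be the space of holomorphic modular forms of weight $\kappa$,
on any $\Gamma_1(N)$, with algebraic Fourier coefficients. Write $\|F\|$ for the
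supremum of the $p$-adic absolute values of the coefficients. We use the following
form of the $q$-expansion principle (\cite[VII.3.9--3.12]{DR} for (a),
\cite[Ch.~II]{Ka76} for (b)).

\begin{quoted}[$q$-expansion principle]
Let $F\in\mathcal M_\kappa$ have level $N$, and let $n=\mathrm{ord}_p(N)$.
\begin{itemize}
\item[(a)] For $\gamma\in\mathrm{SL}_2(\Z)$, the coefficients of $F|\gamma$ lie in a
number field and have bounded denominators. If $\gamma\in\Gamma_0(p^n)$, then
$\|F|\gamma\|=\|F\|$.
\item[(b)] Let $K\subset\C$ be a field containing the coefficients of $F$. Suppose
that the curve $\C/\Lambda_x$, the differential $2\pi i\,\Omega\,du$ and the
embedding of $\mu_N$ given by $e^{2\pi i/N}\mapsto x_2/N$ are defined over $K$. Then
$F(x)/\Omega^\kappa\in K$.
\end{itemize}
\end{quoted}

Let $E_2=1-24\sum\sigma_1(n)q^n$. The function $E_2^*=E_2-3/(\pi\,\mathrm{Im}\,z)$
has weight $2$ for $\mathrm{SL}_2(\Z)$. Put
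$\mathcal N_\kappa=\sum_r\mathcal M_{\kappa-2r}(E_2^*)^r$. An element of
$\mathcal N_\kappa$ is a polynomial in $1/\mathrm{Im}\,z$ with holomorphic
coefficients. Its constant term is called its $q$-expansion, and $\|\cdot\|$ refers to
this series. The Maass--Shimura operator on weight $\kappa$ is
$\delta=\frac1{2\pi i}\bigl(\frac{\partial}{\partial z}+\frac{\kappa}{z-\bar z}\bigr)$.
It is a derivation and acts on $q$-expansions by $q\frac{d}{dq}$. It maps
$\mathcal N_\kappa$ to $\mathcal N_{\kappa+2}$, because
$12\delta E_2^*=(E_2^*)^2-E_4$ and $12\delta F-\kappa E_2^*F\in\mathcal M_{\kappa+2}$
for $F\in\mathcal M_\kappa$.

Fix an ordinary point $x$. For $F\in\mathcal N_\kappa$ we shall see that
$F(x)/\Omega_\infty^\kappa$ is algebraic, and we set
\[ \ev_x(F)=\Omega_p^\kappa\cdot F(x)/\Omega_\infty^\kappa\in\C_p . \]

\begin{lemma}\label{lem:hol}
For $F\in\mathcal M_\kappa$, the number $F(x)/\Omega_\infty^\kappa$ is algebraic and
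$|\ev_x(F)|_p\le\|F\|$.
\end{lemma}
\begin{proof}
Let $\mathcal O=\{\alpha\in\bar\Q:|\alpha|_p\le1\}$. We may assume that $\|F\|=1$
and, raising the level $N$, that $n=\mathrm{ord}_p(N)$ is admissible. Consider the
modular functions
\[ U(z)=\Delta(z)/\Delta(p^nz),\qquad H=F^{12}\Delta^{-\kappa}U^r . \]
For $\gamma\in\mathrm{SL}_2(\Z)$ write
$\sm{p^n}{0}{0}{1}\gamma\in\mathrm{SL}_2(\Z)\sm ab0d$ with $a,d>0$ and $ad=p^n$. Then
\[ U(\gamma z)=d^{12}\,\Delta(z)\big/\Delta\bigl(\tfrac{az+b}{d}\bigr), \]
and $d=1$ exactly when $\gamma\in\Gamma_0(p^n)$. So the expansion of $U\circ\gamma$
is always integral, and it is divisible by $p$ when $\gamma\notin\Gamma_0(p^n)$. By
part (a) above, for large $r$ all the finitely many functions $H\circ\gamma$ have
expansions with coefficients in $\mathcal O$.

The elementary symmetric functions of the $H\circ\gamma$ have level one and no poles
on $\mathfrak H$, so they lie in $\mathcal O[j]$. As $j(x)\in\mathcal O$, the value
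$H(x)$ is integral over $\mathcal O$, hence lies in $\mathcal O$. By
\eqref{eq:periodic} we have $U(x)=\varpi_n^{12}$, so
\[ H(x)=\bigl(F(x)/\Omega_\infty^\kappa\bigr)^{12}\,
\bigl(\Delta(x)/\Omega_\infty^{12}\bigr)^{-\kappa}\,\varpi_n^{12r}. \]
The last two factors are units of $\mathcal O$.
\end{proof}

\begin{lemma}\label{lem:nearly}
The same holds for $F\in\mathcal N_\kappa$.
\end{lemma}
\begin{proof}
The function $G_n(z)=E_2^*(z)-p^nE_2^*(p^nz)=E_2(z)-p^nE_2(p^nz)$ lies in
$\mathcal M_2$. For admissible $n$, \eqref{eq:periodic} gives
\[ G_n(x)=(1-p^n\varpi_n^{-2})E_2^*(x). \]
Hence $E_2^*(x)/\Omega_\infty^2$ is algebraic. Moreover, as $n\to\infty$, $G_n$ tends
to $E_2^*$ both in $q$-expansion and under $\ev_x$. If $F=\sum F_r(E_2^*)^r$, apply
Lemma~\ref{lem:hol} to $\sum F_rG_n^r$ and pass to the limit.
\end{proof}

\begin{lemma}\label{lem:weight}
There are $B_n\in\mathcal M_2$ with $\|B_n-1\|\to0$ and $\ev_x(B_n)\to1$.
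\end{lemma}
\begin{proof}
For $g\in W[[t-1]]$ we have $\sum_{\zeta^{p^n}=1}g(\zeta)\in p^nW$. This is clear
for powers of $t$, and follows in general by continuity. Thus
\begin{equation}\label{eq:sum}
-\sum_{\zeta^{p^n}=1,\ \zeta\ne1}g(\zeta)\equiv g(1)\pmod{p^n}.
\end{equation}
Put $Q(t)=(t-1)^2/t$ and define a form of weight $2$ on $\Gamma_1(p^n)$ by
\[ B_n(z)=-\sum_{a=1}^{p^n-1}Q(e^{2\pi ia/p^n})\,
\frac{\wp(a/p^n;\Z z+\Z)}{(2\pi i)^2}. \]
With $t=e^{2\pi iu}$, the Fourier expansion of $\wp$ gives
\[ Q(t)\frac{\wp(u;\Z z+\Z)}{(2\pi i)^2}
=1+Q(t)\Bigl(\frac1{12}+\sum_{r\ge1}\sum_{d\mid r}d\,(t^d-2+t^{-d})q^r\Bigr). \]
Since $Q(1)=0$, applying \eqref{eq:sum} to each coefficient yields
$12B_n\equiv12\pmod{p^n}$.

We repeat this on the CM curve $E$. If $X,Y$ are its Weierstrass coordinates, then
$\wp(u;\Lambda_x)/(2\pi i\,\Omega_\infty)^2=X+b_2/12$ with $b_2\in\mathcal W$. In the
formal parameter $T=-X/Y$ we have $X\in T^{-2}(1+TW[[T]])$, and (CM2) gives
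$T(\iota(t))=\Omega_p(t-1)+\cdots$. So $g(t)=Q(t)\bigl(12X(\iota(t))+b_2\bigr)$ lies
in $W[[t-1]]$, and $g(1)=12\Omega_p^{-2}$. For this $g$, \eqref{eq:sum} reads
$12B_n(x)/\Omega_\infty^2\equiv12\Omega_p^{-2}\pmod{p^n}$.
\end{proof}

\begin{prop}\label{prop:cong}
If $F\in\mathcal N_\kappa$ and $F'\in\mathcal N_{\kappa+2m}$ with $m\ge0$, then
$|\ev_x(F)-\ev_x(F')|_p\le\|F-F'\|$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:nearly} to $B_n^mF-F'$ and let $n\to\infty$.
\end{proof}

\section{Measure attached to a Hecke eigen-cusp form}\label{sec:measure}

\subsection{Measures on $\Z_p$}
Let $f=\sum a(n,f)q^n\in\mathcal M_k$ have level $N$ and coefficients in
$\mathcal W$. For a locally constant $\phi:\Z_p\to\bar\Q$ put
$f_\phi=\sum\phi(n)a(n,f)q^n$. If $\phi$ factors through $\Z/p^s\Z$, then $f_\phi$ is
a linear combination of the forms $f(z+a/p^s)$, $a\in\Z$, which have level $Np^{2s}$.
So $f_\phi\in\mathcal M_k$.

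\begin{prop}\label{prop:measure}
For every ordinary $x$ there is a $W$-valued measure $\mu_x$ on $\Z_p$ such that, for
all such $\phi$ and all $m\ge0$,
\[ \int_{\Z_p}\phi(y)y^m\,d\mu_x(y)=\ev_x(\delta^mf_\phi). \]
\end{prop}
\begin{proof}
Define $\int\phi\,d\mu_x=\ev_x(f_\phi)$. By Lemma~\ref{lem:hol} this has absolute
value at most $\sup|\phi|_p$. The level structures of $x$ are defined over
$\mathcal W[1/p]$: at $p$ by (CM2), and away from $p$ because prime-to-$p$ torsion is
unramified. So part (b) of the $q$-expansion principle shows that $\mu_x$ is
$W$-valued.

Now choose locally constant $\phi_n:\Z_p\to\bar\Q$ converging uniformly to
$\phi(y)y^m$. Then $\|f_{\phi_n}-\delta^mf_\phi\|\to0$, and
Proposition~\ref{prop:cong} gives the formula.
\end{proof}

For ordinary $x$ and $b\in\Q_p$, let $x[b]$ be the CM point that agrees with $x$ away
from $p$ and has component $(e_{\pb}+be_\p,\,e_\p)$ at $p$.

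\begin{lemma}\label{lem:shift}
We have $(\delta^mf)(x[b])=(\delta^mf_\phi)(x)$ for
$\phi(y)=\e_p(b\sqrt D\,\Nm(x)y)$.
\end{lemma}
\begin{proof}
Put $r=-\sqrt D\,\Nm(x)\in\Z_p^\times$ and choose $b'\in\Z[1/p]$ with
$b'\equiv rb\bmod\Z_p$. Then $f_\phi(z)=f(z+b')$. Let $(\omega_1,\omega_2)$ represent
$x$ at level $Np^n$. In $\Z_p$ we have $\omega_2\equiv1$ and $\bar\omega_2\equiv0$
modulo $p^n$, hence
$\bar\omega_1\equiv\bar\omega_1\omega_2-\omega_1\bar\omega_2=r$. So in $M_p$, as
$n\to\infty$, $\omega_2$ tends to $e_\p$, and $\omega_1+b'\omega_2$ tends to
$r(e_{\pb}+be_\p)$ modulo $\Z_pe_\p$. Since $b'$ is integral away from $p$, the basis
$(\omega_1+b'\omega_2,\omega_2)$ represents $x[b]$ at level $N$ for large $n$.
Finally, $\delta$ commutes with $z\mapsto z+b'$.
\end{proof}

\subsection{Construction of the measure}\label{subsec:constr}
Let $f_0$ be a normalized newform of weight $k\ge1$, level $N_0=\prod l^{\nu(l)}$ and
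nebentypus $\psi$. We also write $\psi=\prod\psi_l$ for the associated idele class
character. Let $S$ be any set of primes that divide $pD$ but not $N_0$, and put
\[ f=f_0\big|\textstyle\prod_{l\in S}(1-b_lV_l). \]
Here $(F|V_l)(z)=F(lz)$, and $b_l$ is a root of $X^2-a(l,f_0)X+\psi(l)l^{k-1}$. The
eigenform of \cite[\S9]{Br} is of this shape. Let $N$ be the level of $f$. As in
\cite[\S8.2]{Br}, we assume that the conductor of $\lambda$ divides $N_0$ and is prime
to $\lb$ for every split $l$.

For non-split $l$ choose $\vartheta_l$ with $R_l=\Z_l[\vartheta_l]$, taking a
uniformizer if $l\in S$. Define an ordinary point $v$ with lattice $R_c$ by
\[ v_l=(e_{\lb},e_{\mathfrak l})\quad(l\text{ split}),\qquad
v_l=(1,\,l^{\nu(l)}\vartheta_l)\quad(l\text{ non-split}). \]
Fix $\tau\in\widehat M^\times$ with $\tau_p=1$ and put $x_0=\tau^{-1}v$. We carry $S$
and $\tau$ along only to match the choices of \cite{Br}; the reader may take
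$S=\emptyset$ and $\tau=1$.

Let $a$ run over representatives of
$\mathrm{Pic}(R_c)=\widehat M^\times/M^\times\widehat R_c^\times$ with $a_p=1$, and put
$x_a=a^{-1}x_0$. These points are ordinary. Also $\lambda(a)\in W^\times$, since it is
a value of the $p$-adic avatar of $\lambda$. We have
\[ \Cl(cp^\infty)=\widehat M^\times\big/M^\times(\A^{(\infty)})^\times
\textstyle\prod_{l\ne p}R_{c,l}^\times, \]
and we define a $W$-valued measure $\mu_f$ on this group by
\begin{equation}\label{eq:def}
\mathscr L(f,\xi)=\int\xi\,d\mu_f
=\frac2{|R_c^\times|}\sum_a\lambda(a)
\int_{\Z_p^\times}\xi\bigl(a\cdot(\Nm(x_a)y)_\p\bigr)\,d\mu_{x_a}(y).
\end{equation}
The integer $|R_c^\times|/2$ is prime to $p$, because its prime factors ramify in $M$.

\subsection{$p$-adic interpolation}\label{subsec:interp}
Let $\varphi$ be a Hecke character of $M$ that is trivial on $\A^\times$, has conductor
$cp^s$ with $s\ge0$, and satisfies $\varphi(a_\infty)=(a_\infty/\bar a_\infty)^m$ with
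$m\ge0$. Its avatar $\widehat\varphi(a)=\varphi(a)(a_\p/a_{\pb})^m$ is a character of
$\Cl(cp^\infty)$. Put
\[ \kappa=k+2m,\qquad F=\delta^mf,\qquad \chi=\lambda\varphi|\cdot|_M^m,\qquad
\tphi(y)=\varphi(y_\p)\quad(y\in\Z_p^\times). \]
Give $\widehat R^\times$ volume $1$ and define the toric period of a CM point $x$ by
\[ P(x)=\int_{\widehat M^\times/M^\times}\chi(a)F(a^{-1}x)\,d^\times a,
\qquad\text{so that}\quad P(ax)=\chi(a)P(x). \]
Let $\eta$ be the quadratic character of $M$ and
$I(n)=[\widehat R^\times:\widehat R_n^\times]=n\prod_{l\mid n}(1-\eta(l)/l)$. Give each
$\Z_l^\times$ volume $1$ and put
\[ \mathfrak z=\int_{\Z_p^\times}\tphi(t)^{-1}\e_p(t/p^s)\,d^\times t . \]
This is $1$ if $s=0$, and a nonzero multiple of a Gauss sum if $s\ge1$. Finally, put
$\tilde E(p)=1$ if $s\ge1$, and
\begin{equation}\label{eq:euler}
\tilde E(p)=1-a(p,f)\,\lambda\varphi(p_{\pb})+\psi(p)p^{k-1}\lambda\varphi(p_{\pb})^2
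\qquad\text{if }s=0,
\end{equation}
where $\psi(p)=0$ when $p\mid N$.

\begin{prop}\label{prop:interp}
We have
\[ \tphi(-\sqrt D)\,\mathfrak z\,\frac{\mathscr L(f,\widehat\varphi)}{\Omega_p^\kappa}
=2I(c)\,\Nm(x_0)^m\,\tilde E(p)\,\frac{P(x_0[-p^{-s}])}{\Omega_\infty^\kappa}. \]
\end{prop}
\begin{proof}
Since $\widehat\varphi(y_\p)=\tphi(y)y^m$ and $\Nm(x_a)=|a|_M\Nm(x_0)$, formula
\eqref{eq:def} gives
\begin{equation}\label{eq:A}
\mathscr L(f,\widehat\varphi)=\frac{2\Nm(x_0)^m}{|R_c^\times|}\sum_a\chi(a)
\int_{\Z_p^\times}\tphi(\Nm(x_a)y)\,y^m\,d\mu_{x_a}(y).
\end{equation}

Next we expand the period. Let $u\in\widehat R_c^\times$ with $u_p\in\Z_p^\times$.
Define $d\in\widehat\Z^\times$ by $d_l=u_{\mathfrak l}$ for split $l$, by
$d_l\equiv u_l\bmod l^{\nu(l)}R_l$ for $l\mid c$, by $d_l\equiv u_l\bmod\vartheta_l$
for ramified $l\in S$, and by $d_l=1$ otherwise. Then $u/d$ is trivial at $p$, lies in
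the kernel of $\chi$, preserves $\widehat R_c$, and fixes the second vector of $v$
modulo $N\widehat R_c$. Also $F(d^{-1}x)=\psi(d)F(x)=\chi(d)^{-1}F(x)$ for all $x$.
So the integrand of $P(x_0[b])$ is invariant under $u$. For $t\in\Z_p^\times$ we have
$\chi(t_{\pb})=\tphi(t)^{-1}$ and $F(t_{\pb}^{-1}x_a[b])=F(x_a[bt])$. Therefore
\begin{equation}\label{eq:B}
P(x_0[b])=\frac1{|R_c^\times|\,I(c)}\sum_a\chi(a)
\int_{\Z_p^\times}\tphi(t)^{-1}F(x_a[bt])\,d^\times t .
\end{equation}

Suppose $s\ge1$ and take $b=-p^{-s}$. Lemma~\ref{lem:shift} and
Proposition~\ref{prop:measure} give
\[ \Omega_p^\kappa\,\frac{F(x_a[bt])}{\Omega_\infty^\kappa}
=\int_{\Z_p}\e_p(tY/p^s)\,y^m\,d\mu_{x_a}(y),\qquad Y=-\sqrt D\,\Nm(x_a)y . \]
As $\tphi$ is primitive modulo $p^s$, the integral
$\int_{\Z_p^\times}\tphi(t)^{-1}\e_p(tY/p^s)d^\times t$ equals $\tphi(Y)\mathfrak z$ for
$Y\in\Z_p^\times$ and vanishes for $Y\in p\Z_p$. Comparing \eqref{eq:B} with
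\eqref{eq:A} proves the claim.

Suppose $s=0$, so that $P(x_0[-1])=P(x_0)$. The integral in \eqref{eq:A} is
$\ev_{x_a}(\delta^mf^{(p)})$, where
\[ f^{(p)}=\sum_{p\nmid n}a(n,f)q^n=f\big|\bigl(1-a(p,f)V_p+\psi(p)p^{k-1}V_p^2\bigr). \]
If $(\omega_1,\omega_2)$ represents $x_a$ at level $Np^r$, then
$(p^r\omega_1,\omega_2)$ represents $p_{\pb}^rx_a$ at level $N$. Hence
$\delta^m(f|V_p^r)(x_a)=p^{rm}F(p_{\pb}^rx_a)$. As in \eqref{eq:B},
\[ \frac{p^{rm}}{|R_c^\times|\,I(c)}\sum_a\chi(a)F(p_{\pb}^rx_a)
=p^{rm}P(p_{\pb}^rx_0)=\lambda\varphi(p_{\pb})^rP(x_0). \]
The terms $r=0,1,2$ together produce $\tilde E(p)$.
\end{proof}

\section{Square of the toric period}\label{sec:wald}

Keep the notation of Section~\ref{subsec:interp}. Define $\rho:M\to\mathrm M_2(\Q)$
and $J\in\mathrm{GL}_2(\Q)$ by $\rho(\alpha)(z_1,1)=(\alpha z_1,\alpha)$ and
$J(z_1,1)=(\bar z_1,1)$. The arithmetic lift of $F$ is
\[ \mathbf f_m(\gamma ug_\infty)=F(g_\infty i)\,j(g_\infty,i)^{-\kappa}. \]
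Here $\gamma\in\mathrm{GL}_2(\Q)$, $\det g_\infty>0$, $j(\cdot,\cdot)$ is the usual
automorphy factor, and $u\in\mathrm{GL}_2(\widehat\Z)$ has bottom row
$(0,1)$ modulo $N$. If $g_\infty i=z_1$ and $g^{(\infty)}x=(z_1,1)$, then
\begin{equation}\label{eq:adelic}
\mathbf f_m(\rho(a)g)=j(g_\infty,i)^{-\kappa}F(a^{-1}x)\qquad(a\in\widehat M^\times).
\end{equation}
Indeed, if $\rho(a)g^{(\infty)}=\gamma^{-1}u$ with $\det\gamma>0$, then
$\gamma(z_1,1)=u(a^{-1}x)$ represents $a^{-1}x$.

Put $\chi^u=\chi/|\chi|$ and
$L(\frac12)=L(\frac12,\hat\pi_{\mathbf f}\otimes\chi^u)$, without archimedean factor.
This equals $L(\frac12,\hat\pi_{\mathbf f}\otimes(\lambda\varphi)^-)$, because
$\hat\pi_{\mathbf f}$ is invariant under conjugation. Write $L_l(\frac12)$ for the
Euler factor at $l$; a superscript $(c)$ removes the factors at $l\mid c$. For
$l\le\infty$ let $\pi_l$ be the local component of $\pi_{\mathbf f}$, in its Whittaker
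model for $\e_l$. Write $\Wh(a)=\Wh(\diag(a,1))$ and
\[ \langle\Wh,\Wh'\rangle=\int_{\Q_l^\times}\Wh(a)\Wh'(-a)\psi_l(a)^{-1}d^\times a, \]
with $d^\times a=da/|a|$ on $\R^\times$. This pairing satisfies
$\langle h\Wh,h\Wh'\rangle=\psi_l(\det h)\langle\Wh,\Wh'\rangle$.

Give volume $1$ to the image of $R_l^\times$ in $M_l^\times/\Q_l^\times$, volume $1$ to
$\C^\times/\R^\times$, and volume $h_M/|R^\times|$ to
$\A^\times M^\times\backslash M_\A^\times$, where $h_M$ is the class number. We quote
Waldspurger's formula \cite[Prop.~7]{Wa} in the form given in \cite[\S2]{Hs}.

\begin{quoted}[Waldspurger]
Let $\Phi\in\pi_{\mathbf f}$ have Whittaker function $\prod_{l\le\infty}\Wh_{\Phi,l}$.
Put
\[ \mathcal P_l=\int_{M_l^\times/\Q_l^\times}
\langle\rho(t)\Wh_{\Phi,l},J\Wh_{\Phi,l}\rangle\chi^u(t)\,dt,\qquad
\mathcal P_l^\natural=\frac{L(1,\eta_l)}{\zeta_l(1)L_l(\frac12)}\,\mathcal P_l
\quad(l<\infty). \]
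Then
\[ \Bigl(\int_{\A^\times M^\times\backslash M_\A^\times}\Phi(\rho(t))\chi^u(t)\,dt\Bigr)^2
=\frac{\sqrt{|D|}}{8\pi}\,L(\tfrac12)\,\mathcal P_\infty
\prod_{l<\infty}\mathcal P_l^\natural . \]
\end{quoted}

In the Tamagawa normalization the three volumes are $|D|_l^{1/2}$, $2$ and
$4h_M/(|R^\times|\sqrt{|D|})$, and the constant in front is
$L(1,\eta_\infty)/\zeta_\infty(1)=1/\pi$. Rescaling gives the constant above.

In this section we make the standing assumption of \cite[\S6]{Br}:
\[ \tag{ns} \text{for each }l\mid c,\text{ the conductor of }\chi_l
\text{ is }l^{\nu(l)}R_l. \]
Put $\partial_l=l^{\nu(l)}(\vartheta_l-\bar\vartheta_l)$ for $l\mid c$, and define
\begin{equation}\label{eq:eps}
\epsilon_l=
\begin{cases}
\psi_l(\sqrt D)\,\varepsilon(\tfrac12,\pi_l\otimes\chi^u_{\lb},\e_l)
&\text{if $l$ splits},\\[3pt]
\psi_l(\sqrt D/\partial_l)\displaystyle\sum_{t\in(R/l^{\nu(l)})^\times}
\chi_l(t)\,\e_l\bigl((t-\bar t)/\partial_l\bigr)&\text{if }l\mid c,
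\end{cases}
\qquad
E_S=\prod_{l\in S,\ l\ne p}\bigl(1-b_l\,\lambda\varphi(\vartheta_l)\bigr).
\end{equation}

\begin{prop}\label{prop:wald}
Under {\rm(ns)},
\[ P(v[-p^{-s}])^2=\frac{\sqrt{|D|}}{8\pi}\,
\frac{\Gamma(k+m)\Gamma(m+1)}{(2\pi c\sqrt{|D|})^\kappa}
\left(\frac{\mathfrak z\,E_S}
{I(c)\tilde E(p)L(\frac12,\pi_p\otimes\chi^u_{\pb})}\right)^2
L^{(c)}(\tfrac12)\prod_{l\mid N_0p}\epsilon_l . \]
\end{prop}
\begin{proof}
By the Fourier expansion of $F$, the form $\mathbf f_m|\det|^{\kappa/2}\in\pi_{\mathbf f}$
has Whittaker function $\prod\Wh_l$, where
\[ \Wh_l(a)=a(l^r,f)\,l^{-rk/2}\quad(a\in l^r\Z_l^\times),\qquad
\Wh_\infty(y)=\frac{m!}{(-4\pi)^m}\,y^{k/2}L_m^{(k-1)}(4\pi y)\,e^{-2\pi y}. \]
These vanish for $r<0$ and for $y<0$, and $L_m^{(k-1)}$ is the Laguerre polynomial.
Put $v_\infty=(i,1)$ and define $g\in\mathrm{GL}_2(\A)$ by $gv=(z_1,1)$. Replace $\Wh_p$
by $\sm1{p^{-s}}01\Wh_p$, and take $\Wh_{\Phi,l}=g_l\Wh_l$. By \eqref{eq:adelic}, the
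left side of Waldspurger's formula is then
\begin{equation}\label{eq:left}
|\det g|_\A^\kappa\,P(v[-p^{-s}])^2=(c\sqrt{|D|}/2)^\kappa\,P(v[-p^{-s}])^2 .
\end{equation}
Let $\rho_l(t)=g_l^{-1}\rho(t)g_l$ and $J_l=g_l^{-1}Jg_l$. These are the matrices of
multiplication by $t$ and of conjugation in the basis $v_l$, and
\[ \mathcal P_l=\psi_l(\det g_l)\int\langle\rho_l(t)\Wh_l,J_l\Wh_l\rangle\chi^u(t)\,dt . \]
There are four cases.

\smallskip
\noindent\underline{Case 1}: $l=\infty$. The integrand is constant and
$J_\infty=\diag(-1,1)$. The norm of the Laguerre polynomial gives
\[ \mathcal P_\infty=\int_0^\infty\Wh_\infty(y)^2\,d^\times y
=(4\pi)^{-\kappa}\Gamma(k+m)\Gamma(m+1). \]

\noindent\underline{Case 2}: $l$ splits. Here
$\rho_l(t)=\diag(t_{\lb},t_{\mathfrak l})$, $J_l=\sm0110$ and $\det g_l=-\sqrt D$. Put
$Z(\Wh,\xi)=\int\Wh(a)\xi(a)d^\times a$, which converges absolutely for unitary $\xi$.
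The double integral factors, since $\chi^u_{\mathfrak l}\chi^u_{\lb}=\psi_l^{-1}$:
\[ \mathcal P_l=\psi_l(\sqrt D)\,Z(\Wh_l,\chi^u_{\lb})\,
Z\bigl(\sm01{-1}0\Wh_l,\chi^u_{\mathfrak l}\bigr). \]
The local functional equation \cite[Thm.~2.18]{JL} states that
\[ \frac{Z(\sm01{-1}0\Wh_l,\chi^u_{\mathfrak l})}{L(\frac12,\pi_l\otimes\chi^u_{\mathfrak l})}
=\varepsilon(\tfrac12,\pi_l\otimes\chi^u_{\lb},\e_l)\,
\frac{Z(\Wh_l,\chi^u_{\lb})}{L(\frac12,\pi_l\otimes\chi^u_{\lb})}. \]
Hence $\mathcal P_l^\natural=\epsilon_l\,Z(\Wh_l,\chi^u_{\lb})^2/
L(\frac12,\pi_l\otimes\chi^u_{\lb})^2$. For $l\ne p$, the vector $\Wh_l$ is new and
$\chi_{\lb}$ is unramified, so $\mathcal P_l^\natural=\epsilon_l$; this is $1$ if
$l\nmid N_0$. For $l=p$ we have $Z(\Wh_p,\chi^u_{\pb})=\mathfrak z/\tilde E(p)$. Indeed,
for $s\ge1$ only $a\in\Z_p^\times$ contributes, and for $s=0$ the integral is
$\sum_ra(p^r,f)\lambda\varphi(p_{\pb})^r$.

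\smallskip
\noindent\underline{Case 3}: $l\nmid N_0$ is non-split. Then $g_l$ and $J_l$ lie in
$\mathrm{GL}_2(\Z_l)$. Assume first that $l\notin S$, so that $\Wh_l$ is the spherical
vector $\Wh^0$. If $\alpha,\beta$ are the Satake parameters, summing the series gives
\[ \langle\Wh^0,\Wh^0\rangle
=\frac{1+l^{-1}}{(1-l^{-1})(1-\frac{\alpha}{\beta l})(1-\frac{\beta}{\alpha l})}. \]
If $l$ is inert, this is $\mathcal P_l$, and $\mathcal P_l^\natural=1$. If $l$ is
ramified, let $\varpi$ be a uniformizer and $X=\chi^u(\varpi)$, so $\alpha\beta X^2=1$.
The matrix $\rho_l(\varpi)$ lies in the double coset defining $T_l$, hence
\[ \frac{\mathcal P_l}{\langle\Wh^0,\Wh^0\rangle}
=1+X\,\frac{l^{1/2}(\alpha+\beta)}{l+1}
=\frac{(1+\alpha Xl^{-1/2})(1+\beta Xl^{-1/2})}{1+l^{-1}}. \]
Again $\mathcal P_l^\natural=1$. If $l\in S$, then $\diag(l,1)v_l$ and $\vartheta_lv_l$
span the same lattice. So
$\Wh_l=\Wh^0-b_ll^{-k/2}\rho_l(\vartheta_l)^{-1}\Wh^0$, and
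$\mathcal P_l^\natural=(1-b_l\,\lambda\varphi(\vartheta_l))^2$.

\smallskip
\noindent\underline{Case 4}: $l\mid c$. Put $\nu=\nu(l)$ and
$\Psi(h)=\langle h\Wh_l,\Wh_l\rangle$. Let $K_0\subset\mathrm{GL}_2(\Z_l)$ consist of the
matrices that are upper triangular modulo $l^\nu$. For $u,u'\in K_0$ we have
$u\Wh_l=\psi_l(u_{22})\Wh_l$, and so
\begin{equation}\label{eq:bi}
\Psi(uhu')=\psi_l(u_{11}u'_{22})\Psi(h).
\end{equation}
Here $J_l\in K_0$ has lower right entry $-1$, and $\det g_l=-\sqrt D/\partial_l$. Thus
\[ \mathcal P_l=\psi_l(\sqrt D/\partial_l)\int\Psi(\rho_l(t))\chi^u(t)\,dt. \]
For nonzero $t\in R_l$, the matrix $h=\rho_l(t)$ has the form
$\sm A{Bl^{-\nu}}{Cl^\nu}{A'}$ with $A,A',B,C\in\Z_l$ and
$Bl^{-\nu}=(t-\bar t)/\partial_l$. Any matrix of this form satisfies
\begin{align*}
h&=\begin{pmatrix}1&0\\0&A'\end{pmatrix}
\begin{pmatrix}1&Bl^{-\nu}\\0&1\end{pmatrix}
\begin{pmatrix}\det h/A'&0\\Cl^\nu/A'&1\end{pmatrix}
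&&\text{if }A'\in\Z_l^\times,\\
h&=\begin{pmatrix}1&0\\l^\nu A'/B&1\end{pmatrix}
\begin{pmatrix}0&Bl^{-\nu}\\-l^\nu\det h/B&0\end{pmatrix}
\begin{pmatrix}1&0\\l^\nu A/B&1\end{pmatrix}
&&\text{if }B\in\Z_l^\times .
\end{align*}
By \eqref{eq:bi}, in the first case $\Psi(h)=\Psi\sm1{Bl^{-\nu}}01$. In the second case
$\Psi(h)$ is $\psi_l(B)$ times a number that depends only on $|\det h|_l$.

If $t\in R_l^\times$, then $\det h$ is a unit, and so is one of $A'$ and $B$. In both cases
\[ \Psi(\rho_l(t))=\Psi\sm1{Bl^{-\nu}}01
=\int\e_l\bigl(a(t-\bar t)/\partial_l\bigr)\Wh_l(a)^2\psi_l(a)^{-1}d^\times a . \]
Integrate against $\chi_l(t)$ over $R_l^\times$. The $a\in l\Z_l$ contribute nothing,
since the exponential then depends only on $t$ modulo $l^{\nu-1}$ and (ns) holds. For a
unit $a$ we have $\Wh_l(a)=1$ and $\psi_l(a)^{-1}\chi_l(t)=\chi_l(at)$. So $R_l^\times$
contributes $\epsilon_l/|(R/l^\nu)^\times|$ to $\mathcal P_l$.

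If $l$ is ramified, there is also the coset $\varpi R_l^\times$, for a uniformizer
$\varpi$. On it $B$ is a unit, so $\Psi(\rho_l(t))$ depends only on $t$ modulo $l^\nu$.
It is therefore invariant under $1+\varpi^{2\nu-1}R_l$. By (ns), $\chi_l$ is nontrivial on
this group, so the coset contributes nothing. As
$|(R/l^\nu)^\times|=l^{2\nu}/(\zeta_l(1)L(1,\eta_l))$, we obtain
$\mathcal P_l^\natural=\epsilon_l\,I(l^\nu)^{-2}L_l(\frac12)^{-1}$.

\smallskip
Multiplying the local terms and dividing by the scalar in \eqref{eq:left} proves the
proposition.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $f_0$, $f$, $\lambda$ and $\tau$ be as in Section~\ref{subsec:constr}. We first
translate our period into the one used in \cite{Br}. Put $e=s$ if $s\ge1$, and
$e=\nu(p)$ if $s=0$. Choose $g_1\in\mathrm{GL}_2(\A)$ with
$g_{1,\infty}\in\mathrm{SL}_2(\R)$, $g_{1,\infty}i=z_1$ and
\[ (g_1^{(\infty)})^{-1}(z_1,1)=p_{\pb}^{-e}\,x_0[-p^{-s}], \]
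and set
\[ L_\chi(\mathbf f_m)=\int_{\widehat M^\times/M^\times}
\mathbf f_m(\rho(a)g_1)\chi(a)\,d^\times a . \]
The choice of $g_1$ in \cite[\S6]{Br} corresponds to
$(\tau_{\lb},\tau_{\mathfrak l})=(l^{\nu(l)},1)$ at split $l\ne p$, and to
$\tau_l=l^{\nu(l)}\vartheta_l$ at non-split $l\mid N$, where $\vartheta_l^{-1}$ is the local
element called $z_1$ there.

\begin{main}
There is a $W$-valued measure $\mu_f$ on $\Cl(N_{ns}p^\infty)$, so that
$\mathscr L(f,\xi)=\int\xi\,d\mu_f$ is an Iwasawa function of the character $\xi$, with
the following property. Let $\varphi$ be an anticyclotomic Hecke character with
$\varphi(a_\infty)=(a_\infty/\bar a_\infty)^m$, $m\ge0$, and of conductor $N_{ns}p^s$,
$s\ge0$. Put $c=N_{ns}$, $\kappa=k+2m$ and $\chi=\lambda\varphi|\cdot|_M^m$.
\begin{itemize}
\item[(1)] We have
\[ \frac{\mathscr L(f,\widehat\varphi)}{\Omega_p^\kappa}
=\tilde C\,\tilde E(p)\,\frac{L_\chi(\mathbf f_m)}{\Omega_\infty^\kappa},\qquad
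\tilde C=2I(cp^s)\,G(\tphi)\,j(g_{1,\infty},i)^\kappa\,|\det g_1^{(\infty)}|_\A^m . \]
Here $\tilde E(p)$ is $1$ for $s\ge1$ and is given by \eqref{eq:euler} for $s=0$, and
$G(\tphi)$ is the normalized Gauss sum
\[ G(\tphi)=\lambda\varphi(p_{\pb})^e\,p^{-s}
\sum_{t\in(\Z/p^s\Z)^\times}\tphi(t)\,\e_p(t\sqrt D/p^s). \]
\item[(2)] Under {\rm(ns)}, with $\epsilon_l$ and $E_S$ as in \eqref{eq:eps},
\[ \left(\frac{\mathscr L(f,\widehat\varphi)}{\Omega_p^\kappa}\right)^2
=\frac{\Gamma(k+m)\Gamma(m+1)}{(2\pi)^{\kappa+1}\,c^k\,|D|^{(\kappa-1)/2}}\cdot
\frac{E_S^2\,\prod_{l\mid N_0p}\epsilon_l}
{\tphi(D)\,\lambda\varphi(\tau)^2\,L(\frac12,\pi_p\otimes\chi^u_{\pb})^2}\cdot
\frac{L^{(c)}(\frac12,\hat\pi_{\mathbf f}\otimes(\lambda\varphi)^-)}{\Omega_\infty^{2\kappa}} . \]
\end{itemize}
\end{main}
\begin{proof}
Take the measure \eqref{eq:def}. We have $|\det g_1^{(\infty)}|_\A=p^{-e}\Nm(x_0)$, and
\eqref{eq:adelic} gives
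\[ P(x_0[-p^{-s}])=p^{-em}\,\lambda\varphi(p_{\pb})^e\,
j(g_{1,\infty},i)^\kappa\,L_\chi(\mathbf f_m). \]
The number
$I(p^s)\tphi(-\sqrt D)\mathfrak z=\sum_t\tphi(t)^{-1}\e_p(-t\sqrt D/p^s)$ has absolute
value $p^{s/2}$, so its inverse is $p^{-s}$ times its complex conjugate. With these
substitutions, Proposition~\ref{prop:interp} becomes (1).

For (2), note that
$\Nm(x_0)^mP(x_0[-p^{-s}])=c^m\,\lambda\varphi(\tau)^{-1}P(v[-p^{-s}])$. Square the
identity of Proposition~\ref{prop:interp} and insert Proposition~\ref{prop:wald}. The
factors $\mathfrak z$, $I(c)$ and $\tilde E(p)$ cancel.
\end{proof}

\begin{remark}
The Main Theorem of \cite{Br} is the square of (1), with the value of
$L_\chi(\mathbf f_m)^2$ quoted from \cite[Thm.~4.1]{Hi}. So (1), which does not use
Waldspurger's formula, is the statement that the argument of \cite{Br} sets out to prove.
Our $\tilde C$ and $\tilde E(p)$ are the expressions given there, with two adjustments.
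First, the Gauss sum must be normalized as above; its factor $p^{-s}$ is present at the
start of the proof of \cite[Prop.~8.3]{Br}. Second, the Euler factor involves
$\lambda\varphi(p_{\pb})=p^m\chi(p_{\pb})$ in place of $\chi(p_{\pb})$; these powers of
$p$ are present in the proof of \cite[Lemma~8.5]{Br}. We have also made the factor
$2\pi i$ in the definition of $\Omega_\infty$ explicit.
\end{remark}

\begin{remark}\label{rem:constant}
A change of constant is unavoidable: with ordinary Gauss sums, the formula printed in
\cite{Br} need not hold for any measure. Take $f_0=\Delta$, $M=\Q(i)$, $p=5$, $\lambda$
unramified and $m=0$. Let $\varphi$ run over the characters of conductor $5^s$ of the
$\Z_5$-quotient of $\Cl(5^\infty)$. By Proposition~\ref{prop:interp}, $\mathscr L(f,1)$
is a nonzero multiple of $\Delta(i)\neq0$. By Weierstrass preparation,
$\mathscr L(f,\widehat\varphi)$ is then nonzero and of bounded valuation for large $s$.

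The coefficient of $L(\frac12)/(\pi^{13}\Omega_\infty^{24})$ has $5$-adic valuation
$12s+O(1)$ in (2), coming from $\epsilon_5$. In the printed formula it has valuation
$\frac{29}2s+O(1)$, since the factors called $\tilde C^2$, $c_1$, $v$ and $G$ there
contribute $3s$, $12s$, $-s$ and $s/2$. A measure satisfying that formula would take
nonzero values tending to $0$ at these characters. This contradicts Weierstrass
preparation.
\end{remark}

\end{document}
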